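\documentclass[11pt, leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

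\begin{document}

\title[Relations among the weights of highest weight modules]{Weak faces and quadratic relations among the weights of highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teja showed that quadratic relations among the weights of a highest weight module $V$ over a Kac--Moody algebra detect the faces of $\wt V$. We show that they control the relations of all degrees. Two tuples of weights with equal sums are joined by exchanges of a root between two entries, once at most $\operatorname{rank}\g$ copies of the highest weight are appended. This bound has the optimal order of growth. No copies are needed for simple or parabolic Verma modules. We also classify the faces under a weaker hypothesis, which involves only real roots. These results hold for every Kac--Moody algebra.

For symmetrizable $\g$, we prove that the toric ideal of the weights of any simple highest weight module or parabolic Verma module has a quadratic Gr\"obner basis. In particular, Weyl polytopes of all types are Koszul. This answers a question of Gashi and Schedler for Weyl group invariant polytopes.
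\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a complex Kac--Moody algebra with Cartan subalgebra $\mathfrak{h}$, roots $\Delta$, simple roots $\alpha_i$ $(i\in\I)$, Weyl group $W$ and dominant integral weights $P^+$. Let $V$ be a non-zero $\g$-module of highest weight $\lambda\in\mathfrak{h}^*$, with set of weights $\wt V$. Its \emph{integrability} $I_V$ is the set of nodes $i$ such that $f_i$ acts locally nilpotently on $V$. The \emph{standard faces} of $\wt V$ are the sets of weights $\mu$ for which $\lambda-\mu$ is supported on a given set of nodes.

Discrete analogues of faces arose for root systems in the work of Chari--Greenstein \cite{CG} and Chari--Dolbin--Ridenour \cite{CDR}. Khare \cite{Kh} studied them for highest weight modules in finite type. Two notions are central. Let $Y\subseteq\wt V$, and let $\mathbb{A}$ be a non-zero subgroup of $(\mathbb{R},+)$. The set $Y$ is a \emph{weak-$\mathbb{A}$-face} if a relation $\sum r_jy_j=\sum t_kx_k$, with $y_j\in Y$, $x_k\in \wt V$, positive $r_j,t_k\in\mathbb{A}$ and $\sum r_j=\sum t_k$, forces all $x_k\in Y$. It is \emph{212-closed} if this is required only of the relations $y_1+y_2=x_1+x_2$. The definitive result on these notions is the following.

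\begin{theorem}[{Teja \cite[Theorem A]{Te}}]\label{TTeja}
For all $\g$ and $V$, the non-empty 212-closed subsets and the non-empty weak-$\mathbb{A}$-faces of $\wt V$ are both exactly the $W_{I_V}$-translates of the standard faces.
\end{theorem}

Theorem \ref{TTeja} says that quadratic relations and arbitrary relations among weights give the same closed subsets. It does not say that the latter follow from the former. Such a statement is known in one setting.

\begin{theorem}[{Gashi--Schedler \cite[Theorem 1.12]{GS}}]\label{TGS}
Let $\g$ be simple of finite type, and let $\lambda\in P^+$ be regular. Any two $n$-tuples of weights of the simple module $L(\lambda)$ with equal sums are joined by moves that add a root to one entry and subtract it from another.
\end{theorem}

Their theorem applies to a larger class of polytopes, which they call special ample. They ask whether the associated toric rings are Koszul \cite[Question 1.8]{GS}, and show that the Frobenius splitting method of Payne \cite{Pa} does not apply outside four small root systems.

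These questions are delicate already in type $A$. For matroid polytopes, whose edges are roots of type $A$, quadratic generation is White's conjecture. Laso\'n and Micha{\l}ek \cite{LM} proved it up to saturation, while quadratic Gr\"obner bases need not exist \cite{BCLLM, DFMR}. For finite $W$, subdivisions and triangulations of $W$-permutahedra were constructed recently in \cite{DSW, KSS}. They use only the vertices of the polytope, whereas here every weight is a variable.

This leads to two problems.
\begin{itemize}
\item[a)] For arbitrary $\g$ and $V$, to what extent do the quadratic relations among the weights imply all the others?
\item[b)] When they do, can they be chosen to form a Gr\"obner basis?
\end{itemize}
Our answers are as follows.
\begin{itemize}
\item[(1)] For every $\g$ and $V$, each relation follows from root exchanges after appending at most $|\I|$ copies of $\lambda$. For simple and parabolic Verma modules none are needed (Theorem~\ref{thmA}).
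\item[(2)] The classification in Theorem \ref{TTeja} holds for subsets that are only closed under exchanges of real roots (Theorem \ref{thmA}). The short proof also answers the question that closes Section 4 of \cite{Te} (Proposition \ref{Pextreme}).
\item[(3)] Quadratic generation fails for general $V$, and the bound in (1) is optimal up to a constant factor (Theorem \ref{thmB}).
\item[(4)] For simple and parabolic Verma modules over symmetrizable $\g$, the answer to b) is yes (Theorem \ref{thmC}).
\end{itemize}
We do not know whether symmetrizability can be dropped in (4). We also do not treat the polytopes of \cite{GS} that are not $W$-invariant.

\subsection{Organization of the paper}
Section 2 states the main results, and Section 3 recalls facts about weights. Section 4 proves the two tools needed for Theorem \ref{thmA}. Sections 5, 6 and 7 prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Only Section 7 uses geometry.

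\section{Main results}

\subsection{Notation}
The set $\I$ is finite, and the Cartan matrix has entries $a_{ij}=\pr{\alpha_j}{\alpha_i}$. We write $\Delta^+$ and $\Delta^{re}$ for the positive and the real roots, and $Q^+=\sum_i\Z_{\geq0}\alpha_i$. The notation $\mu\leq\nu$ means $\nu-\mu\in Q^+$. For $\beta=\sum v_i\alpha_i$, put $\height\beta=\sum v_i$ and $\supp\beta=\{i\mid v_i\neq0\}$. The \emph{depth} of $\mu\in\wt V$ is $\height(\lambda-\mu)$.

Let $J_\lambda=\{i\mid\pr{\lambda}{\alpha_i}\in\Z_{\geq0}\}$, so that $I_V\subseteq J_\lambda$. For $J\subseteq J_\lambda$, the parabolic Verma module $M(\lambda,J)$ is the quotient of the Verma module by the submodule generated by the vectors $f_j^{\pr{\lambda}{\alpha_j}+1}v_\lambda$, $j\in J$. We call a set \emph{parabolic} if it equals some $\wt M(\lambda,J)$. The weights of every simple highest weight module form a parabolic set; see (R3) below. Finally, put
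\[
e(V):=|J_\lambda\setminus I_V|\leq|\I|.
\]

\subsection{Root exchanges and weak faces}

\begin{definition}
Let $X_1,\dots,X_n\subseteq\mathfrak{h}^*$. A \emph{root exchange} in $X_1\times\dots\times X_n$ replaces two entries $\mu_j,\mu_k$ of a tuple by $\mu_j+\gamma\in X_j$ and $\mu_k-\gamma\in X_k$, where $\gamma\in\Delta$. Two tuples are \emph{equivalent} if they are joined by a sequence of root exchanges.

A subset $Y\subseteq\wt V$ is \emph{$\Delta^{re}$-closed} if $y+\gamma,\,y'-\gamma\in\wt V$ implies $y+\gamma,\,y'-\gamma\in Y$, for all $y,y'\in Y$ (possibly equal) and all $\gamma\in\Delta^{re}$.
\end{definition}

\begin{thmx}\label{thmA}
Let $\g$ be any Kac--Moody algebra, and let $V$ be any module of highest weight $\lambda$. Let $\mathbf{x},\mathbf{y}\in(\wt V)^n$ have equal sums.
\begin{itemize}
\item[(A1)] If $\wt V$ is parabolic, for instance if $V$ is simple, then $\mathbf{x}$ and $\mathbf{y}$ are equivalent.
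\item[(A2)] In general, $\mathbf{x}$ and $\mathbf{y}$ become equivalent after appending $e(V)$ copies of $\lambda$ to both. They also become equivalent after appending $2^{\height(\lambda-\mu)}e(V)$ copies of any one weight $\mu\in \wt V$.
\item[(A3)] The non-empty $\Delta^{re}$-closed subsets of $\wt V$ are exactly the $W_{I_V}$-translates of the standard faces.
\end{itemize}
\end{thmx}

\begin{observation}
Each of (A2) and (A3) strengthens Theorem \ref{TTeja}. Translates of standard faces are weak-$\mathbb{A}$-faces, weak-$\mathbb{A}$-faces are 212-closed, and 212-closed sets are $\Delta^{re}$-closed. So (A3) recovers the classification from a weaker hypothesis.

Part (A2) gives a stronger conclusion. Suppose $Y$ is 212-closed and $\mathbf{y}\in Y^n$. Append copies of $y_1$. No exchange leaves $Y$, so $\mathbf{x}\in Y^n$. Thus the equivalence of 212-closed sets and weak-$\Z$-faces is what (A2) says about the entries of a tuple, when the exchanges themselves are forgotten.
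\end{observation}

\subsection{Toric ideals}
The \emph{toric ideal} of $X\subseteq\mathfrak{h}^*$ is the kernel of the map $\C[x_\mu\mid\mu\in X]\to\C[t]\otimes\C[\mathfrak{h}^*]$, $x_\mu\mapsto te^\mu$, where $\C[\mathfrak{h}^*]$ is the group algebra. The image is the \emph{toric ring}. An \emph{$m$-move} replaces at most $m$ entries of a tuple by elements of $X$ with the same sum. For $m\geq 2$, the toric ideal is generated in degrees $\leq m$ exactly when $m$-moves join any two tuples with equal lengths and sums.

By (A1), the toric ideal of a parabolic set is generated by quadrics. By (A2), for every $V$ the quadrics generate the toric ideal after inverting any one variable. Our second result shows that the appended weights cannot be avoided.

\begin{thmx}\label{thmB}\hfill
\begin{itemize}
\item[(B1)] For every $n\geq3$, there is a highest weight module over $\mathfrak{sl}_2^{\oplus 2n}$ whose weights have a toric ideal that is not generated in degrees less than $n$.
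\item[(B2)] There is a constant $c>0$ with the following property. For infinitely many $r$, some highest weight module $V$ over $\mathfrak{sl}_2^{\oplus r}$ with $e(V)=r$ has two tuples of weights with equal lengths and sums, which cannot be joined by $2$-moves after appending fewer than $cr$ copies of $\lambda$.
\end{itemize}
\end{thmx}

For parabolic sets much more is true. We allow several sets at once; the case $m=1$ below is the toric ideal just defined.

\begin{thmx}\label{thmC}
Let $\g$ be symmetrizable, and let $X_1,\dots,X_m$ be parabolic sets. The kernel of
\[
\C[x_{s,\mu}\mid 1\leq s\leq m,\ \mu\in X_s]\longrightarrow\C[t_1,\dots,t_m]\otimes\C[\mathfrak{h}^*],\qquad x_{s,\mu}\mapsto t_se^\mu,
\]
has a Gr\"obner basis of quadratic binomials for a suitable term order. Hence the image is a Koszul algebra.
\end{thmx}

There may be infinitely many variables. A term order is a multiplicative well-ordering of the monomials, and an algebra is Koszul if its residue field has a linear free resolution. In finite type, $\wt L(\lambda)=\conv(W\lambda)\cap(\lambda+\Z\Delta)$ for $\lambda\in P^+$, so we obtain:

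\begin{cor}
For every finite root system and every $\lambda\in P^+$, regular or not, the toric ring of $\conv(W\lambda)\cap(\lambda+\Z\Delta)$ is Koszul. In particular, \cite[Question 1.8]{GS} has a positive answer for all $W$-invariant polytopes.
\end{cor}

\section{Preliminaries}

We use the following facts, valid for all $\g$. For $J\subseteq\I$, let $L_J(\nu)$ be the simple module of highest weight $\nu$ over the Levi subalgebra attached to $J$, and let $\Delta_J^+$ be its positive roots.

\begin{itemize}
\item[(R1)] The set $\wt V$ is $W_{I_V}$-invariant, and $V$ is a quotient of $M(\lambda,I_V)$. If $\mu\in\wt V$ and $\mu\neq\lambda$, then $\mu+\alpha_i\in\wt V$ for some $i$.
\item[(R2)] Let $\lambda\in P^+$. Call $\mu\leq\lambda$ \emph{non-degenerate} if every connected component of $\supp(\lambda-\mu)$ contains a node $i$ with $\pr{\lambda}{\alpha_i}>0$. All weights of $L(\lambda)$ are non-degenerate, and all non-degenerate $\mu\in P^+$ are weights \cite[\S11.2]{Kac}.
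\item[(R3)] For all $\lambda\in\mathfrak{h}^*$ and $J\subseteq J_\lambda$, Dhillon and Khare \cite[\S\S2--4]{DK} show that $\wt L(\lambda)=\wt M(\lambda,J_\lambda)$ and
\[
\wt M(\lambda,J)=\wt L_J(\lambda)-\Z_{\geq0}(\Delta^+\setminus\Delta_J^+)=\bigsqcup_{\xi\in Q^+,\ \supp\xi\cap J=\emptyset}\wt L_J(\lambda-\xi).
\]
\item[(R4)] The vectors of $V$ killed by some power of $f_i$ form a submodule, since $\operatorname{ad}f_i$ is locally nilpotent. So if $i\notin I_V$, no power of $f_i$ kills a vector that generates $V$.
\end{itemize}

\begin{lemma}\label{Lstring}
Let $\mu\in\wt V$ and $i\in\I$. Either $\mu-\Z_{\geq0}\alpha_i\subseteq\wt V$, or $\pr{\mu}{\alpha_i}\in\Z$ and the whole $\alpha_i$-string from $\mu$ to $s_i\mu$ lies in $\wt V$. In particular, $\mu-t\alpha_i\in\wt V$ for all integers $0\leq t\leq\pr{\mu}{\alpha_i}$ when $\pr{\mu}{\alpha_i}\in\Z_{\geq0}$.
\end{lemma}

\begin{proof}
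Take $0\neq v\in V_\mu$. If no power of $f_i$ kills $v$, the first alternative holds. Otherwise $v$ generates a finite-dimensional $\mathfrak{sl}_2$-module, because $e_i$ is locally nilpotent. This gives the second alternative.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{Lsum}
For $\lambda,\lambda'\in P^+$, we have $\wt L(\lambda)+\wt L(\lambda')=\wt L(\lambda+\lambda')$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds because $L(\lambda+\lambda')$ is a subquotient of $L(\lambda)\otimes L(\lambda')$. The left side is $W$-invariant and bounded above by $\lambda+\lambda'$, so each of its orbits contains a dominant element $\mu+\mu'$. Each component of $\supp(\lambda+\lambda'-\mu-\mu')$ contains a component of $\supp(\lambda-\mu)$ or of $\supp(\lambda'-\mu')$. Now apply (R2).
\end{proof}

\begin{lemma}\label{Ltrunc}
Let $J\subseteq J_\lambda$ and $N\geq0$. Choose $\lambda^N\in P^+$ that agrees with $\lambda$ on $\alpha_j^\vee$ for $j\in J$, and takes the value $N$ on the other simple coroots. Then $\lambda-\wt M(\lambda,J)$ and $\lambda^N-\wt L(\lambda^N)$ have the same elements of height at most $N$.
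\end{lemma}

\begin{proof}
As a $U(\mathfrak{n}^-)$-module, $M(\lambda^N,\I)$ is the quotient of $M(\lambda,J)$ by the further relations $f_i^{N+1}v_\lambda=0$, $i\notin J$. These have height $N+1$. By (R3), $\wt M(\lambda^N,\I)=\wt L(\lambda^N)$.
\end{proof}

\section{Useful results about exchanges and extreme weights}

\subsection{Root exchanges in parabolic sets}
The goal of this subsection is the following extension of Theorem \ref{TGS}.

\begin{prop}\label{Pconn}
Let $X_1,\dots,X_n$ be parabolic sets for an arbitrary $\g$. Any two tuples in $X_1\times\dots\times X_n$ with equal sums are equivalent.
\end{prop}

As in \cite{GS}, we allow distinct factors and use induction on the sum. Their argument relies on the numbers game in finite type. We replace it by a confluence argument, based on the next lemma.

\begin{lemma}\label{Lpos}
Let $\Lambda\in P^+$, and let $x<y$ be weights of $L(\Lambda)$ with $x$ dominant. Then $\pr{y}{\alpha_i}>0$ for some $i\in\supp(y-x)$.
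\end{lemma}

\begin{proof}
Suppose not, and let $S$ be a connected component of $\supp(y-x)$. Then $\pr{y-x}{\alpha_i}\leq0$ for all $i\in S$. By \cite[Theorem 4.3]{Kac}, the Cartan matrix of $S$ and its transpose are not of finite type. The same theorem gives $h=\sum_{i\in S}c_i\alpha_i^\vee$, with all $c_i>0$, such that $\langle\alpha_l,h\rangle\leq0$ for all $l\in S$. This inequality also holds for $l\notin S$, and it is strict for those $l\notin S$ that are adjacent to $S$. Now
\[
0\geq\langle y,h\rangle=\langle\Lambda,h\rangle+\langle y-\Lambda,h\rangle,
\]
and both terms on the right are non-negative. So both vanish. Hence $\Lambda$ vanishes on the coroots of $S$, and no node of $\supp(\Lambda-y)\setminus S$ is adjacent to $S$. Therefore $S$ is a component of $\supp(\Lambda-x)$ on which $\Lambda$ vanishes. This contradicts (R2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pconn}]
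The entries of the tuples with a given sum have bounded depth. By Lemma \ref{Ltrunc}, we may therefore assume that $X_j=\wt L(\lambda_j)$ with $\lambda_j\in P^+$. Put $\Lambda=\sum_j\lambda_j$, and let $F(x)$ be the set of tuples with sum $x$. By Lemma \ref{Lsum}, $F(x)\neq\emptyset$ exactly when $x\in\wt L(\Lambda)$.

We show by induction on $\height(\Lambda-x)$ that $F(x)$ is a single equivalence class. This is clear for $x=\Lambda$. Since $W$ acts on tuples and preserves equivalence, we may assume that $x\neq\Lambda$ is dominant.

Call a tuple \emph{$i$-raisable} if adding $\alpha_i$ to some entry gives a tuple in $\prod X_j$. Define \emph{$i$-lowerable} in the same way, subtracting $\alpha_i$. If the sum of a tuple pairs positively with $\alpha_i^\vee$, then so does some entry, and that entry can be lowered. A negative pairing similarly allows an entry to be raised.

\medskip\noindent
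\textbf{Step 1:} \emph{If $x+\alpha_i\in\wt L(\Lambda)$, then the $i$-raisable tuples in $F(x)$ exist and lie in a single class $C_i$.}

Write $\alpha=\alpha_i$. The tuples in question are the lowerings of tuples in $F(x+\alpha)$. Every tuple there has a lowering, as $\pr{x+\alpha}{\alpha}\geq2$. Two lowerings of the same tuple differ by an exchange of $\alpha$. By induction, $F(x+\alpha)$ is a single class. So it suffices to consider $\mathbf{b},\mathbf{b}'\in F(x+\alpha)$ that differ by one exchange, say $b_j'=b_j+\gamma$ and $b_k'=b_k-\gamma$, and to find equivalent lowerings of them.

Suppose that for some $l$, both $b_l$ and $b_l'$ pair positively with $\alpha^\vee$. Lower both tuples at $l$. The results differ by the same exchange.

Otherwise, after possibly swapping $j$ with $k$ and $\gamma$ with $-\gamma$, the entries $b_k$ and $b_j'$ pair positively with $\alpha^\vee$, and $b_j$ does not. Then $\pr{\gamma}{\alpha}>0$, so $\gamma-\alpha\in\Delta\cup\{0\}$. Lower $\mathbf{b}$ at $k$ and $\mathbf{b}'$ at $j$. In positions $j,k$ the results are
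\[
(b_j,\ b_k-\alpha)\qquad\text{and}\qquad(b_j+\gamma-\alpha,\ b_k-\gamma).
\]
They are equal, or differ by an exchange of $\gamma-\alpha$.

\medskip\noindent
\textbf{Step 2:} \emph{Let $i\neq l$. Suppose that $x+\alpha_i$, $x+\alpha_l$ and $y=x+\alpha_i+\alpha_l$ are weights of $L(\Lambda)$, and that $\pr{y}{\alpha_i}>0$. Then $C_i=C_l$.}

There is an $l$-lowerable tuple $\mathbf{b}\in F(y)$. Indeed, if $\pr{y}{\alpha_l}>0$, any tuple will do. If not, then $\pr{x+\alpha_i}{\alpha_l}<0$, and we raise a tuple of $F(x+\alpha_i)$.

Choose $j$ with $b_j-\alpha_l\in X_j$, and $k$ with $\pr{b_k}{\alpha_i}>0$. Subtract $\alpha_l$ from entry $j$ and $\alpha_i$ from entry $k$. This is allowed even if $j=k$, because $\pr{b_j-\alpha_l}{\alpha_i}\geq\pr{b_j}{\alpha_i}$. The resulting tuple in $F(x)$ is both $i$-raisable and $l$-raisable.

\medskip\noindent
\textbf{Step 3:} \emph{All the classes $C_i$ coincide.}

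Let $y>x$ be a weight of $L(\Lambda)$. A \emph{path from $y$} is a sequence of weights of $L(\Lambda)$ from $y$ to $x$, in which each step subtracts a simple root. Its \emph{label} is $C_i$, where $\alpha_i$ is the last root subtracted. By Lemma \ref{Lpos} paths exist, and we may fix one whose first step subtracts a root $\alpha_i$ with $\pr{y}{\alpha_i}>0$.

We claim that all paths from $y$ have the same label, and prove it by induction on $\height(y-x)$. Height $1$ is trivial. Consider another path, starting with $\alpha_l$. If $l=i$, apply the claim to $y-\alpha_i$. If $l\neq i$, then $z=y-\alpha_l-\alpha_i$ is a weight, since $\pr{y-\alpha_l}{\alpha_i}>0$, and $z\geq x$. If $z=x$, the two labels agree by Step 2. If $z>x$, then both $y-\alpha_i$ and $y-\alpha_l$ have a path through $z$, so the labels agree by induction. This proves the claim.

By (R1), every $C_i$ is the label of a path from $\Lambda$. So all the $C_i$ coincide. Again by (R1), every tuple in $F(x)$ is $i$-raisable for some $i$. Hence $F(x)$ is a single class.
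\end{proof}

\subsection{Extreme weights}
Call $\mu\in\wt V$ \emph{extreme} if there is no real root $\gamma$ with both $\mu\pm\gamma\in\wt V$. In \cite[\S4.4]{Te}, Teja determines the extreme weights when $\wt V$ is parabolic, and asks for a description in general. The reflection argument below is related to the one that opens \cite[\S5]{Te}.

\begin{prop}\label{Pextreme}
For every highest weight module $V$, the set of extreme weights is $W_{I_V}\lambda$.
\end{prop}

\begin{proof}
The weight $\lambda$ is extreme, hence so is its $W_{I_V}$-orbit. For the converse, we use induction on the depth of an extreme weight $\mu\neq\lambda$.

Choose $\alpha=\alpha_i$ with $\mu+\alpha\in\wt V$. Then $\mu-\alpha\notin\wt V$. By Lemma \ref{Lstring}, $m=-\pr{\mu}{\alpha}$ is an integer and $\mu'=s_i\mu=\mu+m\alpha$ is a weight. Moreover $m\geq1$, since otherwise the same lemma, applied to $\mu+\alpha$, would give $\mu-\alpha\in\wt V$.

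We claim that $\mu'$ is extreme. Suppose $\mu'\pm\gamma\in\wt V$ for a real root $\gamma$, with the sign chosen so that $\pr{\gamma}{\alpha}\geq0$. Then $\pr{\mu'+\gamma}{\alpha}\geq m$. Lemma \ref{Lstring}, applied to $\mu'+\gamma$, shows that \emph{both} $\mu+\gamma$ and $\mu+s_i\gamma$ are weights. Applied to $\mu'-\gamma$, it shows that \emph{at least one} of $\mu-\gamma$ and $\mu-s_i\gamma$ is a weight. This contradicts the extremality of $\mu$.

By induction, $\mu'\in W_{I_V}\lambda$. So $V_{\mu'}$ is spanned by a vector that generates $V$. If $i\notin I_V$, then (R4) gives $\mu-\alpha=\mu'-(m+1)\alpha\in\wt V$, which is false. Hence $i\in I_V$, and $\mu=s_i\mu'\in W_{I_V}\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thmA}: Relations and faces for all highest weight modules}

Part (A1) is a special case of Proposition \ref{Pconn}.

\begin{proof}[Proof of (A2)]
Put $E=J_\lambda\setminus I_V$ and $e=|E|$. Let
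\[
X_0=\wt L(\lambda)\subseteq\wt V,\qquad X_k=\wt M(\lambda,J_\lambda\setminus\{k\})\quad(k\in E).
\]
We use one appended copy of $\lambda$ for each $k\in E$, to collect the roots that involve $\alpha_k$.

\medskip\noindent
\textbf{Step 1:} \emph{$X_k\subseteq\wt V$ for all $k\in E$.}

This is a special case of the weight formula of Khare and Teja \cite[Theorem A]{KT}; we give a direct proof. Put $J=J_\lambda\setminus\{k\}$. By (R3), $X_k$ is the union of the sets $\wt L_J(\lambda-\xi-t\alpha_k)$, where $t\geq0$ and $\xi\in Q^+$ is supported outside $J_\lambda$. Also by (R3), $\lambda-\xi\in\wt L(\lambda)$. Choose $v\in V_{\lambda-\xi}$ with non-zero image in $L(\lambda)$. Then $v$ generates $V$, so $f_k^tv\neq0$ by (R4). For weight reasons, $e_jf_k^tv=0$ for all $j\in J$. Hence $\wt L_J(\lambda-\xi-t\alpha_k)\subseteq\wt V$.

\medskip\noindent
\textbf{Step 2:} \emph{After appending $e$ copies of $\lambda$, every tuple in $(\wt V)^n$ is equivalent to a tuple in $X_0^n\times\prod_{k\in E}X_k$.}

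Index the appended entries by $E$. Initially the entry $k$ is $\lambda\in X_k$. Suppose that one of the first $n$ entries, $\mu$, has $\supp(\lambda-\mu)\cap E\neq\emptyset$. In a PBW basis of $U(\mathfrak{n}^-)$, place the root vectors whose support meets $E$ on the left. It follows that $\mu+\gamma\in\wt V$ for some $\gamma\in\Delta^+$ whose support contains a node $k\in E$.

Add $\gamma$ to $\mu$, and subtract it from the entry $k$. That entry stays in $X_k$ by (R3). So this is a root exchange in $(\wt V)^{n+e}$, by Step 1. It decreases the total depth of the first $n$ entries.

After finitely many such exchanges, each of the first $n$ entries $\mu$ has $\supp(\lambda-\mu)\cap E=\emptyset$. At such $\mu$, the modules $M(\lambda,I_V)$ and $M(\lambda,J_\lambda)$ have the same weight space. Thus $\mu\in X_0$, by (R1) and (R3).

\medskip\noindent
\textbf{Step 3:} Apply Step 2 to $\mathbf{x}$ and to $\mathbf{y}$. By Proposition \ref{Pconn}, the resulting tuples are equivalent within $X_0^n\times\prod_{k\in E}X_k\subseteq(\wt V)^{n+e}$. This proves the first assertion. By $W_{I_V}$-invariance, it also holds with any $w\lambda$, $w\in W_{I_V}$, in place of $\lambda$.

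\medskip\noindent
\textbf{Step 4:} Let $\mu$ have depth $d$. We claim that a tuple of $2^d$ copies of $\mu$ is equivalent to a tuple with an entry in $W_{I_V}\lambda$. This is clear if $\mu\in W_{I_V}\lambda$. If not, Proposition \ref{Pextreme} gives a positive root $\gamma$ with $\mu\pm\gamma\in\wt V$. Pairing off the copies, we obtain $2^{d-1}$ copies of $\mu+\gamma$. Its depth is at most $d-1$, so the claim follows by induction.

Thus $2^de$ copies of $\mu$ yield $e$ copies of a single weight $w\lambda$. Use them to join $\mathbf{x}$ to $\mathbf{y}$ as in Step 3, and then undo the exchanges among the appended entries.
\end{proof}

\begin{proof}[Proof of (A3)]
A translate of a standard face maximizes a linear functional on $\wt V$, so it is $\Delta^{re}$-closed. Conversely, let $Y\neq\emptyset$ be $\Delta^{re}$-closed. Its $W_{I_V}$-translates are also $\Delta^{re}$-closed.

An element of least depth in $Y$ is extreme. By Proposition \ref{Pextreme}, we may therefore assume that $\lambda\in Y$. Fix a finite subset $Y_0\subseteq Y$ with the same affine span as $Y$. Translating by the stabilizer of $\lambda$ in $W_{I_V}$, we may also assume that no element of this stabilizer decreases the total depth of $Y_0$. Put
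\[
K=\{i\in\I\mid y+\alpha_i\in\wt V\text{ for some }y\in Y\}.
\]

We claim that for each $i\in K$, some $y'\in Y$ has $y'-\alpha_i\in\wt V$. Suppose not. Then $\lambda-\alpha_i\notin\wt V$, so $i\in I_V$ and $s_i\lambda=\lambda$. By Lemma \ref{Lstring}, every $y\in Y$ has $\pr{y}{\alpha_i}\leq0$, and the inequality is strict when $y+\alpha_i\in\wt V$. So it is strict for some element of $Y_0$. Then $s_i$ decreases the total depth of $Y_0$, a contradiction.

By the claim and closedness, if $y\in Y$, $i\in K$, and $y+\alpha_i$ or $y-\alpha_i$ is a weight, then that weight lies in $Y$. By (R1), every weight $\mu$ is joined to $\lambda$ by a chain of weights that increases by simple roots. If $\mu\in Y$, then going up the chain shows that all its steps lie in $K$. If $\supp(\lambda-\mu)\subseteq K$, then going down the chain from $\lambda$ shows that $\mu\in Y$. So $Y$ is the standard face attached to $K$.
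\end{proof}

\section{Proof of Theorem \ref{thmB}: Sharpness}

The modules used here are higher order Verma modules in the sense of \cite{KT}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $G$ be a simple $d$-regular bipartite graph, $d\geq2$, with parts $L$ and $R$ of size $n$. Let $\I$ be its set of edges, $r=|\I|=dn$, and $\g=\mathfrak{sl}_2^{\oplus r}$. The \emph{star} of a vertex is the set of edges at that vertex.

The Verma module of highest weight $0$ is $\C[f_i\mid i\in\I]$, and $e_if_i^av_0=a(1-a)f_i^{a-1}v_0$. So the monomials whose support lies in no star span a submodule. Let $V$ be the quotient. Then $\lambda=0$, $e(V)=r$, and
\[
\wt V=\{-\beta\mid\beta\in Q^+,\ \supp\beta\text{ lies in a star}\}.
\]
For a vertex $u$, let $\mu_u=-\sum_i\alpha_i$, summed over the star of $u$. The tuples $(\mu_u)_{u\in L}$ and $(\mu_u)_{u\in R}$ both have sum $-\sum_{i\in\I}\alpha_i$. Suppose that, after appending $N$ zeros, they are joined by $m$-moves.

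At each stage, assign to every non-zero entry a vertex whose star contains its support. Keep the assignment for the entries that a move does not change. The set $C$ of assigned vertices meets every edge, and $|C|\leq n+N$. Put $S=L\setminus C$, and let $\Gamma(S)\subseteq R$ be its set of neighbours. Then $C$ contains $L\setminus S$ and $\Gamma(S)$, so
\begin{equation}\label{Eexp}
N\geq|\Gamma(S)|-|S|.
\end{equation}
As $G$ is simple and $d\geq2$, the assignment is forced at the first and last stages. So $|S|$ starts at $0$ and ends at $n$. It increases by at most $m$ in each move.

For (B1), let $G$ be the cycle of length $2n$, with $N=0$ and $m=n-1$. At some stage $0<|S|<n$. Then $|\Gamma(S)|>|S|$, contradicting \eqref{Eexp}.

For (B2), let $G$ range over a family of bipartite expanders \cite{HLW}. Thus $d$ and $\varepsilon>0$ are fixed, $n$ is unbounded, and $|\Gamma(S)|\geq(1+\varepsilon)|S|$ whenever $|S|\leq n/2$. With $m=2$, at some stage $n/2-2<|S|\leq n/2$. Hence $N\geq\varepsilon(n/2-2)$, which is at least $\varepsilon r/(4d)$ for $n\geq8$.
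\end{proof}

\section{Proof of Theorem \ref{thmC}: Quadratic Gr\"obner bases}

For $\lambda\in P^+$, put $D(\lambda)=\lambda-\wt L(\lambda)\subseteq Q^+$. Given $\lambda_1,\dots,\lambda_n\in P^+$, a \emph{fibre} is a non-empty set of the form
\[
\{(\beta_1,\dots,\beta_n)\in D(\lambda_1)\times\dots\times D(\lambda_n)\mid\beta_1+\dots+\beta_n=\beta\}.
\]
The main point is that each fibre has a distinguished element, which can be recognized from its pairs of entries.

\begin{prop}\label{Pstd}
Let $\g$ be symmetrizable. There are an additive function $|\cdot|:Q^+\to\Z$ and functions $h_\lambda:D(\lambda)\to\Z$, $\lambda\in P^+$, with the following properties.
\begin{itemize}
\item[(a)] On each fibre with $n=2$, the function $\big(h_{\lambda_1}(\beta_1)+h_{\lambda_2}(\beta_2),\ |\beta_2|\big)$ has a unique minimizer for the lexicographic order on $\Z^2$. We call it the \emph{standard pair} of the fibre.
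\item[(b)] Each fibre with $n\geq2$ contains exactly one tuple in which all the pairs $(\beta_j,\beta_k)$, $j<k$, are standard.
\end{itemize}
\end{prop}

The distinguished tuple will come from the open attracting set of a torus action on a quiver variety. It is unique because the variety is connected. It is detected by pairs because the tangent space is a sum over pairs.

\subsection{Quiver varieties}
Assume first that the Cartan matrix is symmetric. Take the graph with $|a_{ij}|$ edges between $i\neq j$, and fix an orientation $\Omega$ without oriented cycles.

Let $\beta=\sum v_i\alpha_i\in Q^+$ and $\lambda\in P^+$. Let $U$ and $F$ be $\I$-graded spaces with $\dim U_i=v_i$ and $\dim F_i=\pr{\lambda}{\alpha_i}$. Consider data $(B,a,b)$, where $B$ is a representation of the doubled quiver on $U$, and $a:F\to U$ and $b:U\to F$ are graded maps. Nakajima's variety $\M(\beta,\lambda)$ is the quotient by $\prod_iGL(U_i)$ of the stable solutions of the equation $\sum_{h\in\Omega}[B_h,B_{\bar h}]+ab=0$. Here stable means that $\ker b$ contains no non-zero $B$-invariant graded subspace. Let $\mathcal{L}$ be the determinant of the tautological bundle with fibre $U$. We use the following published facts.

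\begin{itemize}
\item[(Q1)] The variety $\M(\beta,\lambda)$ is smooth, and it is projective over the affine quotient $\M_0$. One of $\mathcal{L}^{\pm1}$ is relatively ample, with a sign depending only on the stability convention \cite[\S3]{N1}. The functions on $\M_0$ are generated by the traces of $B$ along oriented cycles and the entries of the maps $bB_{h_1}\cdots B_{h_s}a$, $s\geq0$ \cite[\S1]{Lu2}.
\item[(Q2)] The variety $\M(\beta,\lambda)$ is non-empty exactly when $\beta\in D(\lambda)$ \cite[\S10]{N1}. It is then connected \cite[end of \S1]{CB}.
\item[(Q3)] Let $\lambda=\lambda_1+\dots+\lambda_n$, split $F=\bigoplus F^j$ accordingly, and let $T=(\C^\times)^n$ scale the summands. Taking direct sums gives \cite[\S3]{N2}
\[
\M(\beta,\lambda)^T=\bigsqcup_{\beta_1+\dots+\beta_n=\beta}\ \prod_j\M(\beta_j,\lambda_j).
\]
\item[(Q4)] For points $p,p'$ of two such varieties, let $N(p,p')$ be the middle cohomology of the deformation complex
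\begin{align*}
\Hom(U,U')\to\bigoplus_h\Hom(U_{\mathrm{out}(h)},U'_{\mathrm{in}(h)})\oplus\Hom(F,U')&\oplus\Hom(U,F')\\
&\to\Hom(U,U').
\end{align*}
Here $h$ runs over the arrows of the doubled quiver, and maps between graded spaces are graded. The tangent space at $p$ is $N(p,p)$ \cite[\S3]{N1}.
\end{itemize}
The complex in (Q4) is additive in each argument. So the tangent space at a $T$-fixed point $p=\bigoplus p_j$ is $\bigoplus_{j,k}N(p_j,p_k)$. The torus $T$ acts on $N(p_j,p_k)$ by $t_k/t_j$, and on the fibre $\mathcal{L}_p$ by $\prod_jt_j^{\height\beta_j}$.

We also use the \emph{scaling action} of $\C^\times$, in which $z$ multiplies $b$ and all the $B_{\bar h}$, $h\in\Omega$, by $z$. It commutes with $T$. If $p$ is fixed by scaling, then its space $U$ acquires a canonical $\Z$-grading. If $p$ and $p'$ are both fixed, then $N(p,p')$ is therefore graded. We call the degrees its \emph{scaling weights}. They depend only on the fixed components containing $p$ and $p'$.

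Finally, suppose that a one-parameter subgroup of $\C^\times\times T$ has a non-constant orbit with limits at both $0$ and $\infty$. Its closure is a complete curve, which maps to a point of $\M_0$. By (Q1), $\mathcal{L}$ has non-zero degree on it, of a fixed sign. So there is a universal sign $\kappa\in\{\pm1\}$ such that
\begin{equation}\label{Ekappa}
\kappa\cdot(\text{weight on $\mathcal{L}$ at the limit at }0)<\kappa\cdot(\text{weight on $\mathcal{L}$ at the limit at }\infty).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pstd}]
Steps 1--3 treat a symmetric Cartan matrix, with $|\cdot|=\height$. Step 4 treats the general case.

\medskip\noindent
\textbf{Step 1: The source.} Fix a fibre with $n\geq1$ and sum $\beta$, and put $\M=\M(\beta,\sum\lambda_j)$. It is non-empty by (Q2) and (Q3). Choose an integer $M>n$, and consider the one-parameter subgroup
\[
\tau(z)=(z^M;\ z^{\kappa},z^{2\kappa},\dots,z^{n\kappa})\in\C^\times\times T.
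\]
Every oriented cycle of the doubled quiver uses an arrow outside $\Omega$. So $\tau(z)$ multiplies the value of each generator in (Q1) by a power $z^c$ with $c\geq M-(n-1)>0$. Thus $\tau$ contracts $\M_0$ to a point. Since $\M\to\M_0$ is projective, every point of $\M$ has a limit as $z\to0$, and $\M^\tau$ is projective.

At a point $p=\bigoplus p_j$ fixed by $\C^\times\times T$, the $\tau$-weights on $N(p_j,p_k)$ are the numbers
\begin{equation}\label{Ewts}
Md+\kappa(k-j),\qquad d\text{ a scaling weight of }N(p_j,p_k).
\end{equation}
Such a number vanishes only if $d=0$ and $j=k$. Each component of $\M^\tau$ contains such a point $p$, by Borel's fixed point theorem. The whole torus acts trivially on the tangent space of the component at $p$, hence on the component. By (Q3), the components of $\M^\tau$ are therefore the products $Z_1\times\dots\times Z_n$, where $(\beta_j)$ lies in our fibre and $Z_j$ is a scaling-fixed component of $\M(\beta_j,\lambda_j)$.

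By Bia{\l}ynicki-Birula \cite{BB}, the attracting set of a component is locally closed, of codimension equal to the number of negative tangent weights. These finitely many sets partition $\M$, which is irreducible by (Q1) and (Q2). Hence \emph{exactly one component has no negative tangent weights}. We call it the \emph{source}.

For $n=1$, the source is the unique scaling-fixed component with no negative scaling weights. Denote it by $Z(\beta,\lambda)$. Define $h_\lambda(\beta)$ to be $\kappa$ times the scaling weight of $\mathcal{L}$ on $Z(\beta,\lambda)$.

\medskip\noindent
\textbf{Step 2: The source is detected by pairs.} The number \eqref{Ewts} is negative exactly when $d<0$, or when $d=0$ and $\kappa(k-j)<0$. So $Z_1\times\dots\times Z_n$ is the source if and only if the following hold, for $p_j\in Z_j$:
\begin{itemize}
\item[(i)] $Z_j=Z(\beta_j,\lambda_j)$ for all $j$;
\item[(ii)] for all $j\neq k$, the space $N(p_j,p_k)$ has no negative scaling weight, and it has no zero scaling weight if $\kappa(k-j)<0$.
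\end{itemize}
Call $(\beta_1,\dots,\beta_n)$ \emph{good} if $\prod_jZ(\beta_j,\lambda_j)$ is the source. By Step 1 and (i), each fibre has exactly one good tuple. Condition (ii) does not involve $M$, and it involves $j$ and $k$ only through their order. Hence a tuple is good if and only if all its pairs $(\beta_j,\beta_k)$, $j<k$, are good.

\medskip\noindent
\textbf{Step 3: Good pairs are standard.} For a component $Z$ of $\M^\tau$, let $\varphi(Z)$ be $\kappa$ times the $\tau$-weight of $\mathcal{L}$ on $Z$. If $Z$ is not the source, then it has a negative tangent weight. By \cite{BB}, some non-fixed point then has its limit at $\infty$ in $Z$. That point also has a limit at $0$, and by \eqref{Ekappa} this limit lies in a component with smaller $\varphi$. So the source is the unique minimizer of $\varphi$.

For $n=2$, we have
\[
\varphi\big(Z(\beta_1,\lambda_1)\times Z(\beta_2,\lambda_2)\big)=M\big(h_{\lambda_1}(\beta_1)+h_{\lambda_2}(\beta_2)\big)+\height\beta+\height\beta_2.
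\]
The good pair is the unique minimizer of this expression on its fibre, for every $M>2$. Taking $M$ large proves (a), and shows that good pairs and standard pairs are the same. Part (b) now follows from Step 2.

\medskip\noindent
\textbf{Step 4: Folding.} Now let $\g$ be symmetrizable, so that $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$. We use the standard unfolding; compare \cite[\S14.1]{Lu1}. Take the nodes $(i,p)$ with $p\in\Z/d_i$. For $i\neq j$, put $g=\gcd(d_i,d_j)$, and join $(i,p)$ to $(j,q)$ by $|a_{ij}|g/d_j$ edges if $p\equiv q\pmod g$. This number is an integer, and it is symmetric in $i$ and $j$. Each node over $i$ has exactly $|a_{ij}|$ edges to nodes over $j$. Orient the edges using a total order on $\I$. The map $\sigma(i,p)=(i,p+1)$ is an automorphism of this acyclic quiver.

For $\beta=\sum v_i\alpha_i$, put $\tilde\beta=\sum v_i\alpha_{(i,p)}$. For $\lambda\in P^+$, choose $\tilde\lambda$ with $\pr{\tilde\lambda}{\alpha_{(i,p)}}=\pr{\lambda}{\alpha_i}$. Then $\pr{\tilde\lambda-\tilde\beta}{\alpha_{(i,p)}}=\pr{\lambda-\beta}{\alpha_i}$. We claim that
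\begin{equation}\label{Efold}
\beta\in D(\lambda)\iff\tilde\beta\in D(\tilde\lambda).
\end{equation}
Both sides fail if $\beta\notin Q^+$. For $\beta\in Q^+$, we use induction on the height. If $\pr{\lambda-\beta}{\alpha_i}<0$, apply $s_i$ on one side and the product of the commuting reflections $s_{(i,p)}$ on the other. If $\lambda-\beta$ is dominant, use (R2), noting that every component of $\supp\tilde\beta$ maps onto a component of $\supp\beta$. This proves \eqref{Efold}.

So a fibre for $\g$ is the set of tuples with $\sigma$-invariant entries in a fibre for the unfolded algebra. The automorphism $\sigma$ induces isomorphisms of quiver varieties that respect the torus actions, so it takes good tuples to good tuples. By uniqueness, a good tuple with $\sigma$-invariant sum has $\sigma$-invariant entries. Therefore (a) and (b) descend to $\g$, with $h_\lambda(\beta)=h_{\tilde\lambda}(\tilde\beta)$ and $|\beta|=\height\tilde\beta$.
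\end{proof}

\subsection{The term order}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\lambda_s$ be the highest weight of $X_s$, and relabel the variable $x_{s,\mu}$ as $x_{s,\beta}$, where $\beta=\lambda_s-\mu$. Give $x_{s,\beta}$ the \emph{size} $1+\height\beta$, and extend this additively to monomials. There are finitely many monomials of each size.

Call two monomials \emph{congruent} if they have the same image. Given a term order, call a monomial \emph{minimal} if it is least in its congruence class. The initial ideal is spanned by the non-minimal monomials, and divisors of minimal monomials are minimal. So it suffices to find a term order with the following property.
\begin{itemize}
\item[$(*)$] Each congruence class has only one monomial all of whose quadratic divisors are minimal.
\end{itemize}

\medskip\noindent
\textbf{Step 1:} Suppose that $X_s=\wt L(\lambda_s)$ with $\lambda_s\in P^+$ for all $s$. Give $x_{s,\beta}$ the vector weight
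\[
\big(1+\height\beta,\ \ h_{\lambda_s}(\beta),\ \ s|\beta|,\ \ -|\beta|^2\big)\in\Z^4.
\]
Order monomials lexicographically by their total weight, and break ties by a fixed lexicographic monomial order. This is a term order.

Let $x_{s_1,\beta_1}\cdots x_{s_n,\beta_n}$ have only minimal quadratic divisors. Arrange the factors so that, for $j<k$, either $s_j<s_k$, or $s_j=s_k$ and $|\beta_j|\geq|\beta_k|$. Fix $j<k$, and consider the congruence class of $x_{s_j,\beta_j}x_{s_k,\beta_k}$. The first coordinate of the weight is constant on it.

If $s_j<s_k$, the third coordinate is a constant plus $(s_k-s_j)|\beta_k|$. If $s_j=s_k$, the third coordinate is constant, and the fourth is a strictly increasing function of $\min(|\beta_j|,|\beta_k|)=|\beta_k|$. In both cases, minimality implies that $(\beta_j,\beta_k)$ minimizes the function in Proposition \ref{Pstd}(a). So all the pairs are standard. By Proposition \ref{Pstd}(b), the monomial is determined by its congruence class. This proves $(*)$.

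\medskip\noindent
\textbf{Step 2:} Now let the $X_s$ be arbitrary parabolic sets. By Lemma \ref{Ltrunc}, the monomials of size at most $N$ and their congruence classes are the same as for the sets $\wt L(\lambda_s^N)$. Step 1 gives an order $\prec_N$ on them.

There are countably many pairs of monomials. So along some subsequence of $N$, the comparison of each pair is eventually constant. The limit is a multiplicative total order that refines the order by size, so it is a term order. On the monomials of any bounded size, it agrees with some $\prec_N$. Hence it satisfies $(*)$.

\medskip\noindent
\textbf{Step 3:} An algebra with a quadratic Gr\"obner basis is Koszul \cite{Fr}: quadratic monomial algebras are Koszul, and Betti numbers can only increase on passing to the initial ideal. This argument also applies with infinitely many variables, since the bar complex is finite-dimensional in each size.
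\end{proof}

\end{document}
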